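\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fB}{\mathfrak B}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Oscillation does not imply variation]{Oscillation inequalities do not imply\\ variational inequalities for ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mirek, S{\l}omian and Szarek asked whether a priori bounds for $2$-oscillations imply bounds for $r$-variations with $r>2$. We show that on each $L^p$, $1<p<\infty$, the answer is negative even for ergodic averages along an increasing sequence of integers. For $p\le2$ the uniform oscillation inequality can hold while every $r$-variation of a generic function is infinite almost everywhere. We also prove that oscillations always control the $r$-variation of the first $N$ averages up to a factor $(\log\log N)^{1/r}$, and that the exponent $1/r$ is sharp for $p\le2$.
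\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the main results}
Let $a=(a_n)_{n\ge1}$ be a strictly increasing sequence of positive integers. A \emph{system} is a $\sigma$-finite measure space $(X,\mu)$ with an invertible measure preserving transformation $T$. We call it \emph{aperiodic} if $(X,\mu)$ is a standard probability space and the periodic points form a null set. Put
\[
A_Nf(x):=\frac1N\sum_{n=1}^Nf(T^{a_n}x).
\]
We say that $a$ satisfies the \emph{uniform oscillation inequality on $L^p$} if there is a constant $C$ such that, in every system and for every $f\in L^p(X)$,
\begin{equation}\label{eq:osc}
\sup_{J}\ \sup_{I_0<\dots<I_J}\Big\|\Big(\sum_{j=0}^{J-1}\ \sup_{I_j\le N<I_{j+1}}|A_Nf-A_{I_j}f|^2\Big)^{1/2}\Big\|_{L^p(X)}\le C\|f\|_{L^p(X)}.
\end{equation}
This forces $A_Nf$ to converge almost everywhere. The times $I_j$ in \eqref{eq:osc} do not depend on $x$, whereas in the $r$-variation $V^r$, defined in Section~\ref{sec:notation}, they may. Our main result says that no choice of $r$ compensates for this difference.

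\begin{theorem}\label{thm:main}
Let $p\in(1,2]$. There is a strictly increasing sequence $a$ of positive integers, with $a_n=O(n\log n)$, which has the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item It satisfies the uniform oscillation inequality on $L^p$. If $p<2$, it does so on $L^q$ for all $q\in[p,\infty)$.
\item In every aperiodic system there is a residual set of $f\in L^p(X)$ such that
\[
V^r(A_Nf(x):N\in\ZZ_+)=\infty\quad\text{for all }r<\infty\text{ and almost all }x.
\]
\item Consider the shift on $\ZZ$. For each $r\in[2,\infty)$ there are infinitely many $N$ with
\[
\sup_{\|f\|_{\ell^p(\ZZ)}=1}\|V^r(A_nf:n\le N)\|_{\ell^p(\ZZ)}\ge\frac{(\log\log N)^{1/r}}{(\log\log\log N)^{3}}.
\]
\end{enumerate}
\end{theorem}

Several comments put Theorem~\ref{thm:main} in context.
\begin{enumerate}[label={\arabic*.}]
\item Oscillations go back to Bourgain's work on pointwise ergodic theorems \cite{B1,B3}. The uniform inequality \eqref{eq:osc} was asked for by Rosenblatt and Wierdl \cite[Problem~4.12]{RW}. It was proved for $a_n=n$ by Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW}, and for polynomials by Mirek, S{\l}omian and Szarek \cite{MSS}. See \cite{MSW} for a survey.

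\item In these cases $V^r$ is also bounded for every $r>2$, see \cite{JKRW,MST,MSZ}, by arguments which rest on L\'epingle's martingale inequality. The introduction of \cite{MSS} ends by asking whether a priori bounds for $2$-oscillations already imply such bounds. Theorem~\ref{thm:main} gives a negative answer within the class of operators from which the question arose.

\item The closest earlier result is the second main theorem of \cite{MSS}. It shows that the oscillation norm of an arbitrary family of functions does not dominate its variation norm. Here the oscillation bound has to hold for all inputs at once, and the operators are positive and commute with translations. The zigzag functions of Section~\ref{sec:zigzag} are modelled on the example in \cite{MSS}.

\item A jump inequality with exponent $\rho$ makes $V^r$ finite almost everywhere for $r>\rho$, see \cite{B3,MSS}. Hence our sequence satisfies no jump inequality on $L^p$, with any finite exponent.

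\item We build $a$ by perturbing a good sequence along widely separated blocks, in the tradition of Bellow \cite{Bel} and Reinhold-Larsson \cite{RL}, and we round to integers at random as in \cite{B1}. The main step is the construction of kernels on a finite group in Section~\ref{sec:main}.
\end{enumerate}

Our second result identifies what remains true of the implication. By Theorem~\ref{thm:main}(iii), its exponent $1/r$ cannot be lowered for any $p\in(1,2]$.

\begin{theorem}\label{thm:upper}
Let $p\in(1,\infty)$ and suppose that $a$ satisfies \eqref{eq:osc} with constant $C$. Then in every system, for all $r\ge2$ and $N\ge100$,
\[
\|V^r(A_nf:n\le N)\|_{L^p(X)}\lesssim_p(1+C)(\log\log N)^{1/r}\|f\|_{L^p(X)}.
\]
\end{theorem}

The third result treats $p\ge2$, and shows that the failure can occur for bounded functions.

\begin{theorem}\label{thm:bounded}
Let $p\in[2,\infty)$. There is a strictly increasing sequence $a$ which satisfies the uniform oscillation inequality on $L^p$ and has the following property. In every aperiodic system there is a residual set of $f\in L^\infty(X)$ with $V^r(A_Nf:N\in\ZZ_+)=\infty$ almost everywhere, for all $r<2+2/p$.
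\end{theorem}

Two points are not settled here. For $p>2$ we do not know what happens when $r\ge2+2/p$. We also do not know whether \eqref{eq:osc} for \emph{all} exponents in $(1,\infty)$ at once implies some variational estimate; Theorem~\ref{thm:main} only covers the ranges $[p,\infty)$ with $p$ arbitrarily close to $1$.

Section~\ref{sec:notation} collects the tools, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:transfer} converts kernels on finite cyclic groups into sequences. Theorems~\ref{thm:main} and~\ref{thm:bounded} are proved in Sections~\ref{sec:main} and~\ref{sec:bounded}.

\section{Notation and basic tools}\label{sec:notation}

\subsection{Basic notation}
We write $\ZZ_+=\{1,2,\dots\}$ and $e(z)=e^{2\pi iz}$. Constants implied by $\lesssim$ may depend on the exponents $p,q$. On a finite set, $\EE$ is the average, $L^q$ refers to normalized measure, and $\ell^q$ refers to counting measure. A function $\sigma$ on a finite abelian group acts by $\sigma g(v):=\sum_w\sigma(w)g(v+w)$, and its mass is $|\sigma|:=\sum_w|\sigma(w)|$. We often use
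\begin{equation}\label{eq:type}
\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_q\le\Big(\sum_i\|g_i\|_q^s\Big)^{1/s},\qquad s=\min\{q,2\}.
\end{equation}

\subsection{Oscillation and variation semi-norms}
Let $F=(F_t)$ be indexed by an interval of integers. Its $r$-variation is
\[
V^rF:=\sup_J\sup_{t_0<\dots<t_J}\Big(\sum_{j<J}|F_{t_{j+1}}-F_{t_j}|^r\Big)^{1/r}.
\]
A \emph{partition} $\cP$ is a finite family of finite intervals such that each pair $\{t,t+1\}$ lies in at most one of them. It need not cover the index set. Define
\[
\osc_IF:=\max_{s,t\in I}|F_t-F_s|,\qquad O_\cP F:=\Big(\sum_{I\in\cP}(\osc_IF)^2\Big)^{1/2},\qquad\|F\|_{\cO^q}:=\sup_\cP\|O_\cP F\|_q .
\]
If we discard singletons and take every second interval of a partition, we get disjoint intervals. Hence $\|(A_Nf)_N\|_{\cO^p}$ equals the left side of \eqref{eq:osc} up to a factor $4$. A nondecreasing change of index does not increase $\|F\|_{\cO^q}$. Also $O_\cP F\le V^2F\le2(\sum_t|F_t|^2)^{1/2}$.

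Suppose the index set is split into disjoint intervals $\JJ_c$, and let $\cP|\JJ:=\{I\cap\JJ:I\in\cP\}$. Then
\begin{equation}\label{eq:split}
(O_\cP F)^2\lesssim\sum_c\Big((O_{\cP|\JJ_c}F)^2+\sup_{t\in\JJ_c}|F_t|^2\Big),
\end{equation}
since at most two members of $\cP$ meet a given $\JJ_c$ without lying in it. We also use the standard decomposition into long and short variations (cf.\ \cite[Lemma~1.3]{JSW}). For $1=N_1<N_2<\cdots$ and $r\ge2$,
\begin{equation}\label{eq:long}
V^rF\lesssim V^r(F_{N_i}:i\ge1)+\Big(\sum_iV^1(F_N:N_i\le N<N_{i+1})^2\Big)^{1/2}.
\end{equation}

\subsection{Birkhoff averages}
On $\ZZ$ let $B_Nf(y):=\frac1N\sum_{n=1}^Nf(y+n)$ and $\cM f:=\sup_NB_N|f|$. For $1<q<\infty$, the inequalities of Jones--Kaufman--Rosenblatt--Wierdl \cite{JKRW} and Fefferman--Stein \cite{FS} state that
\begin{equation}\label{eq:birk}
\|(B_Nf)_N\|_{\cO^q}\lesssim\|f\|_q,\qquad\Big\|\Big(\sum_i(\cM f_i)^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_q.
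\end{equation}
By Calder\'on's transference principle \cite{Cal}, an oscillation or variation inequality for $A_N$ on $\ell^q(\ZZ)$ holds in every system with the same constant.

\subsection{A category argument}
The following lemma is in the spirit of del Junco and Rosenblatt \cite{dJR}.

\begin{lemma}\label{lem:baire}
Let $p\in[1,\infty]$ and $r\ge1$. Suppose that for each $\eta>0$ there are $N,Q\in\ZZ_+$ and a $Q$-periodic function $h$ on $\ZZ$ such that $\|h\|_{L^p(\ZZ/Q\ZZ)}\le\eta$, and $V^r(A_nh(x):n\le N)>1/\eta$ for at least $(1-\eta)Q$ residues $x$. Then in every aperiodic system, $V^r(A_nf:n\in\ZZ_+)=\infty$ almost everywhere for a residual set of $f\in L^p(X)$.
\end{lemma}

\begin{proof}
Write $Vf:=V^r(A_nf:n\in\ZZ_+)$ and $\mathcal U_m:=\{f:\mu(Vf>m)>1-1/m\}$. The set $\mathcal U_m$ is open, because $V$ is an increasing limit of operators that are continuous in measure. It suffices to prove that $\mathcal U_m$ is dense.

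Take a Rokhlin tower of measure at least $1-\eta$ whose height is a multiple of $Q$ exceeding $a_N/\eta$. Let $\tilde h$ equal $h(i)$ on the $i$-th level and vanish off the tower. Then $\|\tilde h\|_p\le\eta$, and $V\tilde h>1/\eta$ on a set of measure at least $1-3\eta$. For $x$ in this set, $\{s\in[0,1]:V(f+s\tilde h)(x)\le m\}$ has diameter at most $2m\eta$. By Fubini's theorem, $\mu(V(f+s\tilde h)\le m)\le(3+2m)\eta$ for some $s\in[0,1]$. Thus $f+s\tilde h\in\mathcal U_m$ when $\eta$ is small.
\end{proof}

\subsection{Zigzags}\label{sec:zigzag}
Let $M\ge100$ and $2\le W\le M^2$ be even integers, and let $R_1,\dots,R_M\in\ZZ_+$ satisfy $R_{\ell+1}\ge MR_\ell$. The \emph{slots of level $\ell$} are the intervals
\[
J_{\ell,u}:=[u/R_\ell,(u+1)/R_\ell],\qquad0\le u<R_\ell.
\]
They form a family $\cJ_\ell$. An unrestricted sum over $J$ runs over the slots of all levels, so $\sum_J|J|=M$. Divide a slot $J$ into $W$ equal pieces. Let $\phi_J$ vanish off $J$ and, on successive pieces, go linearly from $0$ to $1$, from $1$ to $0$, and so on.

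A partition of $[0,1]$ is a finite family $\cP$ of nondegenerate closed subintervals with disjoint interiors, and $O_\cP$ is defined as before. We call $I\in\cP$ \emph{short} for $\ell$ if $R_\ell|I|\le M^{-6}$, \emph{long} for $\ell$ if $R_\ell|I|\ge M^6$, and \emph{critical} for $\ell$ otherwise. For $J\in\cJ_\ell$, let $\theta_J\in[0,1]$ be the proportion of $J$ covered by intervals critical for $\ell$. Each $I$ is critical for at most $12$ levels, so
\begin{equation}\label{eq:theta}
\sum_J|J|\theta_J\le12.
\end{equation}
Thus a fixed partition resolves boundedly many levels on average, although a variation can resolve all $M$.

Given numbers $z_J$, put $D_{I,\ell}:=\max_{J\in\cJ_\ell}|z_J|\osc_I\phi_J$. At each point at most one $\phi_J$ of level $\ell$ is nonzero. Therefore
\begin{equation}\label{eq:level}
\sum_{J\in\cJ_\ell}|\phi_J(\tau)-\phi_J(\tau')||z_J|\le2D_{I,\ell},\qquad\tau,\tau'\in I.
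\end{equation}

\begin{lemma}\label{lem:zigzag}
For every partition $\cP$ of $[0,1]$ we have $(O_\cP\phi_J)^2\le W\theta_J+3$, and
\begin{gather}
\sum_{I\in\cP}\Big(\sum_{\ell:\,I\text{ not long for }\ell}D_{I,\ell}\Big)^2\lesssim\sum_J(W\theta_J+1)|z_J|^2,\label{eq:notlong}\\
\sum_{I\text{ long for }\ell}D_{I,\ell}^2\le2\sum_{J\in\cJ_\ell}|z_J|^2,\qquad1\le\ell\le M.\label{eq:islong}
\end{gather}
\end{lemma}

\begin{proof}
Fix $J\in\cJ_\ell$. We have $\osc_I\phi_J\le\min\{1,W|I\cap J|/|J|\}$. So the sum of $(\osc_I\phi_J)^2$ is at most $W\theta_J$ over critical $I$, and at most $W^2M^{-6}\le M^{-2}$ over short $I$. Over long $I$ it is at most $2$, since at most two long intervals meet the interior of $J$. This gives the first claim and \eqref{eq:islong}. For \eqref{eq:notlong}, first apply the Cauchy--Schwarz inequality in $\ell$. This costs a factor $12$ for the critical levels and a factor $M$ for the short ones.
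\end{proof}

\section{A double logarithmic bound: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

For $p=r=2$ the next lemma is a familiar dyadic argument; compare \cite{LL}. A random partition gives the same exponent for all $p$.

\begin{lemma}\label{lem:log}
Let $F_0,\dots,F_K\in L^p(X)$, where $K\ge2$ and $1\le p<\infty$. Then $\|V^rF\|_p\lesssim(\log K)^{1/r}\|F\|_{\cO^p}$ for all $r\ge2$.
\end{lemma}

\begin{proof}
Repeating the last term, we may assume $K=2^{M-1}$. For the closed dyadic intervals $I=[i2^l,(i+1)2^l]\subseteq[0,K]$ put $c_I:=\osc_IF$. Let $c:=c_{[0,K]}$ and $S^2:=\sum_Ic_I^2$. The smallest dyadic interval containing $s<t$ either has length one or has its midpoint in $(s,t)$. Non-overlapping pairs therefore give different intervals, and $V^2F\le S$.

Mark the dyadic intervals independently with probability $\delta=1/(2M)$, and let $\cP$ consist of the maximal marked ones. Each $I$ lies in $\cP$ with probability at least $\delta/2$. At a fixed $x$, the random variable $Z=(O_\cP F)^2$ thus satisfies
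\[
\EE Z\ge\delta S^2/2,\qquad\EE Z^2\le\delta c^2S^2+\delta^2S^4.
\]
If $\delta S^2\ge c^2$, the Paley--Zygmund inequality shows that $Z\ge\delta S^2/4$ with probability at least $1/32$. In every case, then, $(\delta S^2)^{p/2}\lesssim c^p+\EE Z^{p/2}$. Integration in $x$ proves the lemma for $r=2$. For $r>2$, use $V^rF\le(V^2F)^{2/r}c^{1-2/r}$ and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $s=\min\{p,2\}$ and $\delta=(\log N)^{-1/(s-1)}$. Put $N_1=1$ and $N_{i+1}=\lfloor(1+\delta)N_i\rfloor+1$. The number of $i$ with $N_i\le N$ is $K\lesssim\delta^{-1}\log N$, so $\log K\lesssim\log\log N$. Lemma~\ref{lem:log} now handles the first term in \eqref{eq:long}. Since $\|A_{n+1}f-A_nf\|_p\le2\|f\|_p/n$, each short variation has norm at most $2\delta\|f\|_p$. By \eqref{eq:type}, the second term has norm at most $2\delta K^{1/s}\|f\|_p\lesssim\|f\|_p$.
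\end{proof}

\section{From finite groups to sequences of integers}\label{sec:transfer}

A \emph{pattern} is a family $\sigma=(\sigma_t)_{t=1}^K$ of nonnegative functions on a cyclic group $G$ of order $Q\ge2$, all having the same mass, which is at most $1$. Its \emph{size} is $L:=KQ$. We put $\sigma_0=\sigma_{K+1}=0$.

On $G\times\ZZ$, let $\sigma_t$ act in the first variable and $B_N$ in the second. Let $\Omega_q(\sigma)$ be the least constant such that
\begin{equation}\label{eq:Omega}
\|(\sigma_{t_i}B_{N_i}f)_i\|_{\cO^q}\le\Omega_q(\sigma)\|f\|_{\ell^q(G\times\ZZ)}
\end{equation}
for all nondecreasing sequences $(t_i)$ in $\{0,\dots,K+1\}$ and $(N_i)$ in $\ZZ_+$.

\begin{proposition}\label{prop:transfer}
For $j\ge1$ let $\sigma^j$ be a pattern of size $L_j=K_jQ_j$ on $\ZZ/Q_j\ZZ$. Assume that $Q_{j+1}\ge Q_j$ and $L_{j+1}\ge L_j^2$. Then there is a strictly increasing sequence of positive integers $a_n=O(n\log n)$ such that the following hold.
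\begin{enumerate}[label={\rm(\alph*)}]
\item The uniform oscillation inequality holds on $L^q$ for every $q\in(1,\infty)$ with $\sum_j\Omega_q(\sigma^j)<\infty$.
\item For each large $j$ there is $\beta_j\in\ZZ$ such that, for all $Q_j$-periodic $h$ with $\|h\|_\infty\le Q_j$, all $x\in\ZZ$ and all $r\ge1$,
\[
V^r\big(A_nh(x):n\le2^{L_j^2}\big)\ge V^r\big(\sigma^j_th(x+\beta_j):1\le t\le K_j\big)-1.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the sequence.} Stage $j$ consists of the indices $2^{L_j}<n\le2^{L_{j+1}}$. Put $q_n=Q_j$ in stage $j$, and $q_n=1$ before the first stage. Let $b_1=1$ and $b_{n+1}=b_n+q_n$.

Fix $j$ and omit it from the notation. In stage $j$ we have $b_n=\beta+Qn$ for some integer $\beta$. Let $n_t:=2^{L(t+1)}$ for $0\le t\le K$, and note that $n_K\le2^{L^2}$. Define $t(n)=t$ for $n_{t-1}<n\le n_t$, with $t(n)=0$ for $n\le n_0$ and $t(n)=K+1$ for $n>n_K$. Let $u$ be the uniform distribution on $\ZZ/Q\ZZ=\{0,\dots,Q-1\}$, and put $\tilde\sigma_t:=\sigma_t-|\sigma_t|u$.

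Choose independent integers $w_n\in[0,q_n)$, where $w_n$ has the probability distribution $u+\tilde\sigma_{t(n)}$ in stage $j$. Set $a_n:=b_n+w_n$. This sequence is strictly increasing, and $a_n\le nq_n\le n\max\{1,\log_2n\}$. On $\ZZ$ we write
\[
A_N=A'_N+\sum_jD^j_N+\cE_N .
\]
Here $\cE_N$ is $A_N$ minus its expectation, $A_N'$ is the expectation that uniformly distributed $w_n$ would give, and
\[
D^j_Nf(x):=\frac1N\sum_{n=1}^N\sum_{w=0}^{Q-1}\tilde\sigma_{t(n)}(w)f(x+\beta+Qn+w).
\]

\textbf{Step 2: the random error.} The multiplier $\widehat{\cE}_N(\xi)$ is an average of $N$ independent bounded variables of mean zero, and its derivative is $O(N^2)$. Apply Hoeffding's inequality at $N^3$ equally spaced points, and then the Borel--Cantelli lemma. Almost surely $\|\widehat{\cE}_N\|_\infty=O(N^{-1/3})$. We fix such a realization.

By interpolation, $\|\cE_N\|_{q\to q}\lesssim N^{-c}$ for some $c=c(q)>0$. Also $\|\cE_{N+1}-\cE_N\|_{q\to q}\le4/N$. Use \eqref{eq:long} with $N_i=i^m$, where $m$ is an integer with $mc>1$. Then $\sum_i\|\cE_{N_i}f\|_q\lesssim\|f\|_q$, and the $i$-th short variation has norm $O(\|f\|_q/i)$. By \eqref{eq:type}, $\|V^2(\cE_Nf:N\in\ZZ_+)\|_q\lesssim\|f\|_q$.

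\textbf{Step 3: the unperturbed averages.} Let $\omega(l)=1/q_n$ for $b_n\le l<b_{n+1}$. This function is nonincreasing. With $l_N=b_{N+1}-1$, summation by parts gives
\[
A_N'=\frac1N\sum_{l<l_N}l\big(\omega(l)-\omega(l+1)\big)B_l+\frac{l_N\omega(l_N)}{N}B_{l_N}.
\]
The coefficients form a probability distribution on $\ZZ_+$. For each $l$, the mass it gives to $[1,l]$ is nonincreasing in $N$. Hence its quantile function $\lambda(N,z)$ is nondecreasing in $N$. Since $A'_N=\int_0^1B_{\lambda(N,z)}\,dz$, Minkowski's inequality and \eqref{eq:birk} give $\|(A_N'f)_N\|_{\cO^q}\lesssim\|f\|_q$.

\textbf{Step 4: the perturbations.} Translating $f$, we may assume $\beta=0$. Identify $x=Qy+v$, where $0\le v<Q$, with $(v,y)\in G\times\ZZ$. Put $f^\circ:=f-uf$, so that $\tilde\sigma_tf=\sigma_tf^\circ$, and define
\[
\bar D_Nf(v,y):=\frac1N\sum_{n=1}^N\sigma_{t(n)}f^\circ(v,y+n).
\]
This differs from $D^j_Nf$ only by the carry in $v+w$, which may replace $n$ by $n+1$. For fixed $t$ and $w$, the difference telescopes to at most two terms. Thus $D^j_N-\bar D_N$ vanishes for $N\le n_0$, and has norm at most $4K/N$ otherwise. By \eqref{eq:type}, its contribution to the $\cO^q$ norm is $O(L2^{-L(1-1/s)}\|f\|_q)$, where $s=\min\{q,2\}$. This is summable in $j$.

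Summation by parts gives $\bar D_Nf=\sigma_{t(N)}B_Nf^\circ-Z_N$, where
\[
Z_N:=\sum_{0\le t\le K:\ n_t<N}\frac{n_t}NY_t,\qquad Y_t:=(\sigma_{t+1}-\sigma_t)B_{n_t}f^\circ.
\]
The first term is covered by \eqref{eq:Omega}. Put $n_{K+1}=\infty$. For $n_t<N\le n_{t+1}$ we have $Z_N=(n_t/N)Y_t'$, with $Y_t':=\sum_{t'\le t}2^{-L(t-t')}Y_{t'}$. The factor $n_t/N$ is monotone and lies in $[0,1]$, so
\[
(V^2Z)^2\lesssim\sum_t|Y_t'|^2\lesssim\sum_t|Y_t|^2.
\]
The last square function is controlled by \eqref{eq:Omega}, applied along $(0,n_0),(1,n_0),(1,n_1),(2,n_1),\dots$. Hence $\|(\bar D_Nf)_N\|_{\cO^q}\lesssim\Omega_q(\sigma^j)\|f\|_q$. Summing in $j$ and applying transference proves (a).

\textbf{Step 5: periodic functions.} Let $h$ be as in (b) and let $1\le t\le K$. All but a proportion $2^{-L}$ of the indices $n\le n_t$ have $t(n)=t$. Expanding $h$ in $Q$ characters gives $|\cE_{n_t}h|\lesssim Q^2n_t^{-1/3}$. Therefore
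\[
A_{n_t}h(x)=(1-|\sigma_t|)\EE h+\sigma_th(x+\beta)+O(Q^22^{-L/3}).
\]
The first term does not depend on $t$, and $KQ^22^{-L/3}\to0$ as $j\to\infty$. This proves (b).
\end{proof}

\section{Main counterexample: Proof of Theorem \ref{thm:main}}\label{sec:main}

We attach each zigzag to a set of points whose cardinality is proportional to the length of its slot. We then run through many placements of these points, so that no single input can be adapted to most of them.

Use Section~\ref{sec:zigzag} with $W=M$ and $R_\ell=M^{M+\ell}$. The slots are then nested. Put
\[
S:=M^{2M},\qquad m:=\sum_{\ell=1}^MS/R_\ell\le S^{1/2},\qquad k:=\lceil\log M\rceil\ge5.
\]
Fix a prime $P\in[(SM)^2,2(SM)^2]$. Choose disjoint sets $X_J\subseteq\FF_P$ with $\#X_J=S|J|$, one for each slot. Their union $X_*$ has $SM$ elements.

Let $\fB$ be the set of polynomials over $\FF_P$ of degree less than $2k$. For uniformly random $b\in\fB$, the values $b(x)$ are uniform and $2k$-wise independent, by Lagrange interpolation (see \cite{Jof}). With $u_P$ the uniform distribution on $\FF_P$, define
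\[
\rho_{b,\tau}:=m\,u_P+\sum_J\phi_J(\tau)\sum_{x\in X_J}(\delta_{b(x)}-u_P),\qquad b\in\fB,\ \tau\in[0,1].
\]
This kernel has mass $m$. It is nonnegative, because $\sum_J\phi_J(\tau)\#X_J\le m$.

In the next lemma it is essential that the partition may depend on $b$.

\begin{lemma}\label{lem:key}
Let $1\le p\le2$. For all partitions $(\cP_b)_{b\in\fB}$ of $[0,1]$ and all functions $g$ on $\FF_P$,
\[
\Big(\EE_b\big\|O_{\cP_b}(\rho_{b,\tau}g:\tau\in[0,1])\big\|_{L^p(\FF_P)}^p\Big)^{1/p}\lesssim(SM)^{1/p}(\log M)^{1/2}\|g\|_{L^p(\FF_P)}.
\]
\end{lemma}

\begin{proof}
After linearizing the oscillation, the Riesz--Thorin theorem reduces the claim to $p=1$ and $p=2$. The expression is unchanged if we add a constant to $g$, so assume $\EE g=0$ and $\|g\|_p=1$. Then
\[
\rho_{b,\tau}g(y)=\sum_J\phi_J(\tau)z_J,\qquad z_J=z_J(b,y):=\sum_{x\in X_J}g(y+b(x)).
\]
Let $\theta_J=\theta_J(b)$ be the weights associated with $\cP_b$.

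Let $p=1$. Then $\EE_y|z_J|\le S|J|$. By Lemma~\ref{lem:zigzag}, the Cauchy--Schwarz inequality and \eqref{eq:theta}, the $L^1$ norm is at most
\[
S\sum_J|J|(M\theta_J+3)^{1/2}\le SM^{1/2}(15M)^{1/2}.
\]

Now let $p=2$. Four-wise independence gives, for every $y$,
\begin{equation}\label{eq:moments}
\EE_b|z_J|^2=S|J|,\qquad\EE_b|z_Jz_{J'}|^2=S^2|J||J'|\quad(J\ne J').
\end{equation}
In particular $\EE_b\sum_J|z_J|^2=SM$. For each $I\in\cP_b$ we separate the levels into two groups.

\emph{Levels for which $I$ is not long.} By \eqref{eq:level} and \eqref{eq:notlong}, these contribute $O(SM\log M)$ to the squared norm, provided that
\begin{equation}\label{eq:crit}
\EE_b\sum_J\theta_J\,\EE_y|z_J|^2\lesssim S\log M.
\end{equation}
By Parseval's identity, $\EE_y|z_J|^2=S|J|\zeta_J(b)$, where
\[
\zeta_J(b):=\sum_{\xi\ne0}|\hat g(\xi)|^2\,\frac1{\#X_J}\Big|\sum_{x\in X_J}e(\xi b(x)/P)\Big|^2,\qquad\sum_{\xi\ne0}|\hat g(\xi)|^2=1.
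\]
The $2k$-th absolute moment of the exponential sum is the same as for fully independent terms of mean zero and modulus one. By Hoeffding's inequality it is at most $(Ck\#X_J)^k$. Jensen's inequality then gives $\EE_b\zeta_J^k\le(Ck)^k$. By H\"older's inequality and \eqref{eq:theta},
\[
\EE_b\sum_J|J|\theta_J\zeta_J\le12\,\EE_b\Big(\sum_J|J|\zeta_J^k\Big)^{1/k}\lesssim kM^{1/k}\lesssim\log M.
\]
This proves \eqref{eq:crit}.

\emph{Levels for which $I$ is long.} Fix $b$ and $y$. Choose $\tau_I\in I$ maximizing the sum of $\phi_J(\tau)|z_J|$ over the slots of these levels. For each such level $\ell$, let $z_{I,\ell}=|z_J|$ if some $J\in\cJ_\ell$ has $\phi_J(\tau_I)>0$. In all other cases let $z_{I,\ell}=0$. The contribution to the squared oscillation is at most $4\sum_I(\sum_\ell z_{I,\ell})^2$.

Each slot is selected by at most two intervals. The slots selected by one interval are nested. At most $M^{-6}R_\ell$ intervals are long for $\ell$. Expanding the square, and applying the Cauchy--Schwarz inequality in $I$ to the cross terms, we get
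\[
\sum_I\Big(\sum_\ell z_{I,\ell}\Big)^2\lesssim\sum_J|z_J|^2+M^{-3}\sum_{\ell<\ell'}\Big(R_\ell\sum_{J\in\cJ_\ell}\ \sum_{J'\in\cJ_{\ell'},\,J'\subseteq J}|z_Jz_{J'}|^2\Big)^{1/2}.
\]
The right side does not involve the partition. By \eqref{eq:moments}, each expression in parentheses on the right has expectation $S^2$. So the right side has expectation at most $SM+S/M$.
\end{proof}

\subsection{The pattern}
Lemma~\ref{lem:key} needs the same input for all $b$, while in \eqref{eq:Omega} the input $B_{N_i}f$ changes with time. We therefore run through $\fB$ so many times that the input is almost constant during most runs.

Fix $p\in(1,2]$. The grid $\mathcal T:=(SM)^{-1}\ZZ\cap[0,1]$ contains the corners of every zigzag. Put
\[
\Gamma:=m\,\#\fB\,\#\mathcal T,\qquad U:=\Gamma^k,\qquad H:=U\#\fB+1,\qquad\alpha:=\frac{(SMU\#\fB)^{-1/p}}{\log M}.
\]
Since $P$ divides $\#\fB$, the group $G:=\FF_P\times\ZZ/H\ZZ$ is cyclic, of order $Q=PH$. Number the pairs $(\nu,b)\in\{1,\dots,U\}\times\fB$ lexicographically by $c=1,\dots,H-1$. The $c$-th \emph{block} is the list
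\[
\alpha\,\rho_{b,\tau}\otimes\delta_c,\qquad\tau\in\mathcal T,
\]
in increasing order of $\tau$. The $\nu$-th \emph{run} consists of the blocks with first index $\nu$. Let $\sigma$ be the concatenation of all blocks. Its members have mass $\alpha m\le1$, so it is a pattern. Since $\log\Gamma\lesssim k\log P$, its size satisfies
\begin{equation}\label{eq:size}
M\le\log L\lesssim M(\log M)^3.
\end{equation}

\begin{lemma}\label{lem:stable}
We have $\Omega_p(\sigma)\lesssim(\log M)^{-1/2}$. Also $\Omega_q(\sigma)\lesssim\Gamma U^{1/\min\{q,2\}-1/p}$ for every $q\in(1,\infty)$.
\end{lemma}

\begin{proof}
Fix $(t_i)$, $(N_i)$ and a partition $\cP$. Write $\Phi_i:=B_{N_i}f$ and $F_i:=\sigma_{t_i}\Phi_i$.

Apply \eqref{eq:split} to the intervals on which $t_i$ is constant. Since $\sigma_t\ge0$, Minkowski's inequality gives
\[
(O_\cP F)^2\lesssim\sum_t\big(\sigma_t(O_\cP\Phi+\cM f)\big)^2.
\]
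There are $U\#\fB\#\mathcal T$ nonzero kernels, each of mass $\alpha m\le U^{-1/p}m$. The second claim now follows from \eqref{eq:type} and \eqref{eq:birk}.

For the first claim, let $\II_\nu$ be the set of $i$ for which $t_i$ lies in the $\nu$-th run. We ignore those $\nu$ for which it is empty. Let $f_\nu:=\Phi_{\min\II_\nu}$. On $\II_\nu$ write $F_i=F_i'+F_i''$ with $F_i':=\sigma_{t_i}f_\nu$. For the remaining $i$ we have $F_i=0$, and we put $F_i'=F_i''=0$.

Let $d_\nu:=O_{\cP|\II_\nu}\Phi+\osc_{\II_\nu}\Phi$. By \eqref{eq:birk}, $\|(\sum_\nu d_\nu^2)^{1/2}\|_p\lesssim\|f\|_p$. As above, $(O_\cP F'')^2\lesssim\sum_\nu\sum_t(\sigma_td_\nu)^2$, where $t$ ranges over the $\nu$-th run. By \eqref{eq:type} and H\"older's inequality in $\nu$,
\[
\|O_\cP F''\|_p\lesssim\alpha\Gamma\Big(\sum_\nu\|d_\nu\|_p^p\Big)^{1/p}\lesssim\alpha\Gamma U^{1/p-1/2}\|f\|_p\le\Gamma^{-1}\|f\|_p.
\]

For $F'$, apply \eqref{eq:split} to the blocks. On the block $c=(\nu,b)$ we have $F_i'=\alpha\rho_{b,\tau_i}g_c$. Here $\tau_i$ is nondecreasing, and $g_c$ is $f_\nu$ translated by $c$ in the variable $\ZZ/H\ZZ$. The partition $\cP$ induces a partition $\cP_c$ of $[0,1]$. Since $\rho_{b,0}=mu_P$ and $p\le2$,
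\[
(O_\cP F')^p\lesssim\alpha^p\sum_c\Big(\big(O_{\cP_c}(\rho_{b,\tau}g_c)\big)^p+\big(\osc_{[0,1]}(\rho_{b,\tau}g_c)\big)^p+|mu_Pg_c|^p\Big).
\]
Sum over $G\times\ZZ$, which removes the translations by $c$. For each $\nu$, apply Lemma~\ref{lem:key} to $f_\nu$ on each coset of $\FF_P$. Do this once with the partitions $\cP_{(\nu,b)}$, and once with the partition $\{[0,1]\}$. As $m^p\le S$ and $\|f_\nu\|_p\le\|f\|_p$, we obtain
\[
\|O_\cP F'\|_p^p\lesssim\alpha^p\,U\#\fB\,SM(\log M)^{p/2}\|f\|_p^p=(\log M)^{-p/2}\|f\|_p^p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Let $r\ge1$ and $0<\eta<1/2$. There is a function $h$ on $G$ with $\|h\|_\infty\le Q$ and $\|h\|_{L^p(G)}\lesssim_\eta1/\log M$ such that
\[
V^r(\sigma_th(v):1\le t\le K)>\frac{\eta M^{1/r}}{4(\log M)^2}
\]
for at least $(1-2\eta)Q$ points $v\in G$.
\end{lemma}

\begin{proof}
Since $P\ge(\#X_*)^2$, at least half of all $b\in\fB$ are injective on $X_*$. Let $E$ be the set of points $-(b(x),c)$, where $c=(\nu,b)$, the polynomial $b$ is injective on $X_*$, and $x\in X_*$. Then
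\[
\#E\ge\tfrac12SMU\#\fB=\tfrac12(\alpha\log M)^{-p}.
\]
Let $v=-(b(x),c)\in E$ with $x\in X_J$. Along the $c$-th block,
\[
\sigma_t\delta_0(v)=\sigma_t(-v)=\alpha\big(\phi_J(\tau)+\varepsilon(\tau)\big),\qquad0\le\varepsilon(\tau)\le m/P\le\tfrac12.
\]
The $M$ pieces of $\phi_J$ therefore give $V^r(\sigma_t\delta_0(v):1\le t\le K)\ge\alpha M^{1/r}/2$.

A random choice provides at most $\lceil(Q/\#E)\log(1/\eta)\rceil$ distinct points $y_i$ such that the sets $E+y_i$ cover at least $(1-\eta)Q$ points. Put
\[
h:=\frac1{\alpha(\log M)^2}\sum_is_i\delta_{y_i},
\]
with $s_i$ independent and uniform in $[0,1]$. Both norm bounds hold for every choice of the $s_i$. Let $v\in E+y_i$, and fix all coefficients except $s_i$. Since $V^r$ is a seminorm, the values of $s_i$ for which the asserted inequality fails at $v$ form a set of diameter at most $\eta$. So the expected number of points of failure is at most $2\eta Q$.
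\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma^j$ be the pattern above with $M=M_j$. Choose $M_j$ increasing so fast that Proposition~\ref{prop:transfer} applies and $\sum_j(\log M_j)^{-1/2}<\infty$. Let $a$ be the resulting sequence.

Lemma~\ref{lem:stable} gives $\sum_j\Omega_p(\sigma^j)<\infty$. If $p<2$ and $q>p$, it gives $\Omega_q(\sigma^j)\lesssim\Gamma_j^{1-ck_j}$ with $c=1/p-1/\min\{q,2\}>0$. This is summable because $k_j\to\infty$. Thus (i) holds.

Fix $r$. Lemma~\ref{lem:lower} and Proposition~\ref{prop:transfer}(b), with $j$ large, verify the hypothesis of Lemma~\ref{lem:baire}. Intersecting the residual sets over $r\in\ZZ_+$ gives (ii), since $V^r$ is nonincreasing in $r$.

Finally take $\eta=1/4$ and $N=2^{L_j^2}$, with $j$ large in terms of $r$. The operator $f\mapsto V^r(A_nf:n\le N)$ has norm $\gtrsim M_j^{1/r}/\log M_j$ on $L^p(\ZZ/Q_j\ZZ)$. By transference, the same lower bound holds on $\ell^p(\ZZ)$. By \eqref{eq:size} it is
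\[
\gtrsim(\log\log N)^{1/r}(\log\log\log N)^{-1-3/r}.
\]
Since $1+3/r<3$ for $r\ge2$, this gives (iii).
\end{proof}

\section{Bounded functions: Proof of Theorem \ref{thm:bounded}}\label{sec:bounded}

Fix $p\ge2$. Use Section~\ref{sec:zigzag} with $W=2\lfloor M^{1+2/p}/2\rfloor$, and with primes $R_\ell$ such that $R_1\ge M^3$ and $R_{\ell+1}\ge MR_\ell$. The group $G:=\prod_\ell\FF_{R_\ell}$ is cyclic. Let $e_\ell$ be its coordinate vectors, and let $\chi_\ell$ be the Legendre symbol modulo $R_\ell$. For $J=J_{\ell,u}$ define
\[
\pi_\ell g(v):=\EE_{w\in\FF_{R_\ell}}g(v+we_\ell),\qquad\kappa_Jg(v):=\EE_{w\in\FF_{R_\ell}}\chi_\ell(w+u)g(v+we_\ell).
\]
Recall the identity
\begin{equation}\label{eq:legendre}
\EE_w\chi_\ell(w+u)\chi_\ell(w+u')=\mathbf 1_{u=u'}-1/R_\ell.
\end{equation}
It shows that the translates of $\chi_\ell$ satisfy Bessel's inequality, and that $|\hat\chi_\ell|\le R_\ell^{-1/2}$. Hence
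\begin{equation}\label{eq:bessel}
\sum_{J\in\cJ_\ell}|\kappa_Jg|^2\le\pi_\ell(|g|^2),\qquad\|\kappa_J\|_{2\to2}^2\le|J|.
\end{equation}
Let $\sigma$ be the list of kernels
\[
\frac1{M\log M}\Big(\sum_\ell\pi_\ell+\sum_J\phi_J(\tau)\kappa_J\Big),
\]
where $\tau$ runs in increasing order through the corners of all zigzags. These kernels are nonnegative and have mass $1/\log M$, so $\sigma$ is a pattern.

\begin{lemma}\label{lem:bounded}
We have $\Omega_p(\sigma)\lesssim1/\log M$.
\end{lemma}

\begin{proof}
Fix $(t_i)$, $(N_i)$ and a partition $\cP$. Put $\Phi_i:=B_{N_i}f$ and $F_i:=(M\log M)\sigma_{t_i}\Phi_i$. We have $\sup_i|F_i|\le2\sum_\ell\pi_\ell\cM f$, which has norm $O(M\|f\|_p)$. By \eqref{eq:split} we may therefore assume $1\le t_i\le K$. Let $\tau_i\in[0,1]$ be the corresponding times.

For $\II\in\cP$ let $I:=[\tau_{\min\II},\tau_{\max\II}]$. The nondegenerate intervals $I$ form a partition of $[0,1]$; let $\theta_J$ be its weights. Define $D_{I,\ell}$ using $z_J:=\cM(\kappa_Jf)$, which dominates every $|\kappa_J\Phi_i|$. Changing first the input and then the kernel, and using \eqref{eq:level}, we get
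\[
\osc_\II F\le2\sum_\ell\pi_\ell(\osc_\II\Phi)+2\sum_\ell D_{I,\ell}.
\]
Here $D_{I,\ell}=0$ if $I$ is degenerate. Lemma~\ref{lem:zigzag}, Minkowski's inequality and \eqref{eq:birk} now give
\[
\|O_\cP F\|_p\lesssim M\|f\|_p+\sum_\ell\Big\|\Big(\sum_{J\in\cJ_\ell}|\kappa_Jf|^2\Big)^{1/2}\Big\|_p+W^{1/2}\Big\|\Big(\sum_J\theta_J|\kappa_Jf|^2\Big)^{1/2}\Big\|_p.
\]
Since $p\ge2$, the middle term is at most $M\|f\|_p$ by \eqref{eq:bessel}. The last square function has operator norm $O(1)$ on $\ell^2$, by \eqref{eq:theta} and \eqref{eq:bessel}. On $\ell^\infty$ its norm is at most $M^{1/2}$. By interpolation its norm on $\ell^p$ is $O(M^{1/2-1/p})$. Finally, $W^{1/2}M^{1/2-1/p}\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Apply Proposition~\ref{prop:transfer} to these patterns, along a sufficiently rapidly increasing sequence $M_j$. Lemma~\ref{lem:bounded} gives the uniform oscillation inequality on $L^p$.

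Let $0<\eta<1$ and $h(v):=\eta\prod_\ell\chi_\ell(v_\ell)$. Then $\pi_\ell h=0$, and by \eqref{eq:legendre}
\[
\kappa_{J_{\ell,u}}h(v)=\eta\big(\mathbf 1_{v_\ell=u}-1/R_\ell\big)\prod_{\ell'\ne\ell}\chi_{\ell'}(v_{\ell'}).
\]
Call $v$ \emph{good} if all $v_\ell$ are nonzero and the $M$ slots $J_{\ell,v_\ell}$ are pairwise disjoint. A slot meets at most two slots of any given coarser level. So all but a proportion $O(M/R_1)$ of the points are good.

Let $v$ be good, and let the time $\tau$ corresponding to $t$ lie in $J=J_{\ell,v_\ell}$. Then
\[
\sigma_th(v)=\frac{\eta}{M\log M}\big(\pm\phi_J(\tau)+\varepsilon(\tau)\big),\qquad|\varepsilon(\tau)|\le\sum_{\ell'}1/R_{\ell'}\le\tfrac14,
\]
with a sign independent of $\tau$. There are $M$ such slots, each with $W$ pieces. Hence
\[
V^r(\sigma_th(v):1\le t\le K)\ge\frac{\eta(MW)^{1/r}}{2M\log M}.
\]
If $r<2+2/p$, this tends to infinity with $M$. Now apply Proposition~\ref{prop:transfer}(b) and Lemma~\ref{lem:baire} in $L^\infty(X)$, and intersect the residual sets over rational $r\in[1,2+2/p)$.
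\end{proof}

\end{document}
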